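\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Log}{\mathbb{L}\mathrm{og}}
\newcommand{\pol}{\mathbf{pol}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ol}{\overline}
\newcommand{\wW}{\widetilde{W}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
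\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Hodge polylogarithm on a product of multiplicative groups]
{A short proof of the explicit formula for the Hodge polylogarithm
on a product of multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C30, 11G55}

\begin{abstract}
Bannai, Hagihara, Yamada and Yamamoto represented the polylogarithm class of
$\Gm^g$ in absolute Hodge cohomology by a cocycle built from the
Bloch--Wigner--Ramakrishnan functions. We give a short proof of their theorem.
In place of the theory of mixed Hodge complexes, we use a finite dimensional
complex of logarithmic forms on $(\PP^1)^g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

By the work of Beilinson and Deligne, the functions
$\Li_k(t)=\sum_{n\ge1}t^n/n^k$ are governed by a single cohomology class on
$\Gm\setminus\{1\}$ (see \cite{BD94,HW98}). Classes of the same kind exist for
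elliptic curves \cite{BL94}, for semi-abelian schemes \cite{Wil97}, and for
smooth commutative group schemes with connected fibres \cite{HK18}.

Let $g\ge1$, $X=\Gm^g$ over $\C$, and $U=X\setminus\{1\}$. In this case the
Hodge realization of the polylogarithm is a class
\[
  \pol\in H^{2g-1}_\sA(U,\Log(g)),
\]
specified by its residue. Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY20}
wrote this group in terms of the logarithmic Dolbeault complex of Burgos, and
found a cocycle for $\pol$. Their formula involves the following normalization
of the functions of Ramakrishnan \cite{Ram86} and Zagier \cite{Zag90}:
\begin{equation}\label{eq: BWR}
  D_m(t):=\Im\bigl(i^mL_m(t)\bigr),\qquad
  L_m(t):=\sum_{k=1}^{m}\frac{(-\log|t|)^{m-k}}{(m-k)!}\Li_k(t).
\end{equation}
Our aim is to give a simpler proof of their result
\cite[Theorems 5.9 and 5.11]{BHYY20}, with the same cocycle in the same
filtered complex.

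\begin{theorem}[= Theorem \ref{thm: main}]
For every $g\ge1$, the triple $(\alpha,\eta,\xi)$ constructed from the functions
$D_m$ in \eqref{eq: triple} is a cocycle of the absolute Hodge complex, and its
class is $\pol$.
\end{theorem}

The proof in \cite{BHYY20} ends with a brief calculation, but this rests on a
long preparation. To show that the residue determines the class, the authors
compute the cohomology of $\Log$ on $X$ by an induction on cocycles and a count
of dimensions. They then use the Gysin sequence, the mixed Hodge structures of
Hain and Zucker, and Deligne's degeneration theorem for mixed Hodge complexes.
To show that $\alpha$ belongs to the complex, they combine Zagier's theorem that
$D_m$ is single-valued with a cohomological argument and a Mittag-Leffler
argument. The later equivariant construction \cite{BBH+22} also relies on the
cohomology of $\Log$ and its mixed Hodge structure.

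We replace this preparation by two direct calculations. First, the sheaves of
logarithmic forms which occur are sums of line bundles $\cO(a_1,\dots,a_g)$ with
$a_\mu\in\{0,1\}$. Listing their sections reduces the whole complex, with the
relevant step of its Hodge filtration, to a Koszul complex and one further term
(Proposition \ref{prop: model}). The weight condition drops out for reasons of
dimension (Lemma \ref{lem: weight}), and uniqueness can then be read off.
Second, in one variable we write down $\alpha$ near each of $0$, $1$ and
$\infty$ (Proposition \ref{prop: one}). The formulas show at once that it is
single-valued and has logarithmic singularities of the required weight. Beyond
standard facts on logarithmic forms, the only theorem we need is the
$\ol\partial$-lemma of Burgos.

Several ingredients are borrowed. The definitions, the cocycle, the primitive
$P$ of \S\ref{ss: one} and the final telescoping sum come from \cite{BHYY20};
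that sum is an instance of Beilinson's product formula \cite{Bei86}. Computing
twisted cohomology by global logarithmic forms is the method of Esnault,
Schechtman and Viehweg \cite{ESV92} for hyperplane arrangements, and Koszul
complexes are a familiar tool for the logarithm sheaf, whose cohomology is known
in general \cite{HK18}. That $W_0$ may be omitted when all weights are
nonpositive is a well-known consequence of mixed Hodge theory
(cf.\ \cite{Bei86}); we prove the case we need without it.

\tableofcontents

In \S\ref{sec: complex} we recall the definitions. In \S\ref{sec: geometric} we
compute the complex and identify the geometric polylogarithm class. In
\S\ref{sec: absolute} we prove the uniqueness of the absolute class and then the
main theorem.

\section{Logarithmic Dolbeault Complex}\label{sec: complex}

In this section we recall the objects of \cite{BHYY20}, written with generating
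series. We put $[g]=\{1,\dots,g\}$ and $\ol X=(\PP^1)^g$, with coordinates
$t_1,\dots,t_g$, and
\[
  \theta_\mu=\frac{dt_\mu}{t_\mu},\qquad \xi_\mu=\frac{dt_\mu}{t_\mu-1},\qquad
  \theta=\theta_1\wedge\dots\wedge\theta_g,\qquad
  \xi=\xi_1\wedge\dots\wedge\xi_g.
\]

\subsection{The Logarithm Sheaf}

Let $S=\C[[\omega_1,\dots,\omega_g]]$ and
$S_N=S/(\omega_1,\dots,\omega_g)^{N+1}$. We use multi-index notation
$\omega^k$, and write $t^\omega=\exp(\sum_\mu\omega_\mu\log t_\mu)$ and
$|t|^\omega=\exp(\sum_\mu\omega_\mu\log|t_\mu|)$.

\begin{definition}
The twisted logarithm sheaf $\Log^N(g)$ is the bundle $S_N\otimes\cO_X$ with the
connection
\[
  \nabla=d+\sum_\mu\omega_\mu\theta_\mu\wedge{}=t^{-\omega}\circ d\circ t^{\omega}
\]
and the real structure spanned by the horizontal sections
$(2\pi i)^{|k|+g}t^{-\omega}\omega^k$. Its filtrations give $\omega^k$ the weight
$-2|k|-2g$ and the Hodge degree $-|k|-g$. We write $\Log(g)$ for the projective
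system over $N\ge0$.
\end{definition}

The sections $\underline\omega^k(g)$ and $\underline e^k(g)$ of \cite{BHYY20} are
our $\omega^k$ and $|t|^{-\omega}(i\omega)^k$. On forms with coefficients in $S$
or $S_N$, conjugation for the real structure is
\begin{equation}\label{eq: c}
  c\Bigl(\sum_k f_k\,\omega^k\Bigr)
  =(-1)^g|t|^{-2\omega}\sum_k\ol{f_k}\,(-\omega)^k.
\end{equation}
Indeed, this map is antilinear over forms and fixes the horizontal basis above.
In particular, it commutes with $\nabla$.

\subsection{Review of the Complex of Burgos}

For nonempty $I\subset[g]$, let $D^I$ be the union of $\ol X\setminus X$ and the
divisors $\{t_\mu=1\}$ with $\mu\in I$. The open sets $\ol X\setminus D^{\{\mu\}}$
cover $U$, and their intersections are the $\ol X\setminus D^I$.

Let $\sE_I^{\bullet,\bullet}$ be the sheaf on $\ol X$ of those forms on
$\ol X\setminus D^I$ which are locally polynomials, with smooth forms on $\ol X$
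as coefficients, in
\[
  \log|z|,\qquad dz/z,\qquad d\ol z/\ol z,
\]
where $z$ runs over local equations of the components of $D^I$. The polynomials
of degree at most $l$ form the subsheaf $W_l$. The holomorphic logarithmic forms
$\Omega^\bullet(\log D^I)$ are filtered likewise, by the number of factors
$dz/z$.

\begin{theorem}[{Burgos \cite[Theorem 2.1, Proposition 2.3]{Bur94}}]
\label{thm: Burgos}
For all $r$ and $l$, the complex $(\sE_I^{r,\bullet},\ol\partial)$ is a
resolution of $\Omega^r(\log D^I)$, and $(\Gr^W_l\sE_I^{r,\bullet},\ol\partial)$
is a resolution of $\Gr^W_l\Omega^r(\log D^I)$.
\end{theorem}

These resolutions are fine. The Poincar\'e residue identifies
$\Gr^W_l\Omega^r(\log D^I)$ with the holomorphic $(r-l)$-forms on the disjoint
union of the $l$-fold intersections of components of $D^I$
\cite[(3.1.5)]{Del71}, and this manifold has dimension $g-l$. Hence the spaces
$E_I^{r,s}:=\Gamma(\ol X,\sE_I^{r,s})$ satisfy
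\begin{align}
  H^s(E_I^{r,\bullet},\ol\partial)&=H^s(\ol X,\Omega^r(\log D^I)),
  \label{eq: Dolbeault}\\
  H^s(\Gr^W_lE_I^{r,\bullet},\ol\partial)&=0\qquad\text{for } s>g-l.
  \label{eq: dimension}
\end{align}

\begin{definition}
The \emph{\v Cech--Dolbeault complex} of $\Log^N(g)$ is
\[
  R=R_N:=\bigoplus_{\emptyset\ne I\subset[g]}\ \bigoplus_{|k|\le N}\
  \bigoplus_{r,s}\ \omega^kE_I^{r,s}.
\]
The summand shown has degree $p+r+s$, where $p:=|I|-1$. The differential is
$\bd=\nabla+(-1)^{r+s}\delta$, where $\delta$ is the alternating \v Cech
differential. We let $R_\R$ be the subcomplex fixed by $c$.
\end{definition}

The summand $\omega^kE_I^{r,s}$ has Hodge degree $r-|k|-g$. As $r\le g$, the
subcomplex $F^0R$ consists of the summands with $k=0$ and $r=g$.

We say that a form $\sum_kf_k\omega^k$ has \emph{weight $\le n$} if
$f_k\in W_{n+2|k|+2g}$ for all $k$. Multiplication by $\omega_\mu\theta_\mu$ or
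by $\omega_\mu\log|t_\mu|$ lowers the weight. Thus $\nabla$ and $c$ preserve this
condition, and the basis $|t|^{-\omega}(i\omega)^k$ defines the same filtration
as the basis $\omega^k$. Let $\wW_nR$ consist of the cochains whose $I$-component
has weight $\le n+p$ for every $I$. This filtration is exhaustive, as $\ol X$ is
compact. We need one step of its d\'ecalage:
\begin{equation}\label{eq: W0}
  W_0R^m:=\{x\in\wW_{-m}R^m\mid \bd x\in\wW_{-m-1}R^{m+1}\}.
\end{equation}

\section{Geometric Polylogarithm}\label{sec: geometric}

In this section we fix $N$ and compute the cohomology of $R$.

\subsection{A Finite Dimensional Model}

Let $A$ be the exterior algebra over $S_N$ on $\theta_1,\dots,\theta_g$. With the
differential $\nabla=\sum_\mu\omega_\mu\theta_\mu\wedge{}$, it is a Koszul
complex. Since $\nabla A^{g-1}=(\omega_1,\dots,\omega_g)\theta$, we have
\begin{equation}\label{eq: Koszul}
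  A^g=\C\theta\oplus\nabla A^{g-1},\qquad A^m=0\quad(m>g).
\end{equation}
We embed $A$ in $R$ diagonally in the components with $|I|=1$. We place $S_N\xi$
in the component $I=[g]$, where it has degree $2g-1$ and is killed by $\bd$.

\begin{proposition}\label{prop: model}
The inclusions
\[
  A\oplus S_N\xi\hookrightarrow R,\qquad
  \C\theta\oplus\C\xi\hookrightarrow F^0R
\]
are quasi-isomorphisms.
\end{proposition}

\begin{proof}
On $\PP^1$, the sections of $\Omega^1(\log\{0,\infty\})\cong\cO$ have the basis
$dt/t$, and those of $\Omega^1(\log\{0,1,\infty\})\cong\cO(1)$ have the basis
$dt/t$, $dt/(t-1)$. Neither $\cO$ nor $\cO(1)$ has higher cohomology. By the
K\"unneth formula, $\Omega^r(\log D^I)$ has no higher cohomology, and its
sections have the basis
\[
  \xi_J\wedge\theta_T:=\bigwedge_{\mu\in J}\xi_\mu\wedge\bigwedge_{\nu\in T}\theta_\nu
  \qquad(J\subset I,\ \ T\subset[g]\setminus J,\ \ |J|+|T|=r).
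\]
View $R$ as a bounded double complex with differentials $\ol\partial$ and
$\bd-\ol\partial$. By \eqref{eq: Dolbeault}, it is quasi-isomorphic to the
subcomplex spanned over $S_N$ by these forms.

The forms are $d$-closed and $\theta_\mu\wedge\xi_\mu=0$, so $\bd$ does not
change $J$. The subcomplex is therefore
\[
  \bigoplus_{J\subset[g]}(\xi_J\wedge A)\otimes_\C C_J,
\]
where $C_J$ has one basis vector for each nonempty $I\supset J$, and has the
differential $\delta$. The complex $C_\emptyset$ is the cochain complex of a
simplex, so $J=\emptyset$ contributes $A$. If $\emptyset\ne J\ne[g]$, choose
$\mu\notin J$. Then $I\mapsto I\cup\{\mu\}$ matches the basis vectors without
$\mu$ with those containing $\mu$, so $C_J$ is the cone of an isomorphism and is
acyclic. Finally, $J=[g]$ contributes $S_N\xi$.

The same argument, applied only to the summands with $k=0$ and $r=g$, proves the
assertion for $F^0R$.
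\end{proof}

\subsection{The Geometric Polylogarithm Class}

By Theorem \ref{thm: Burgos}, $H^m(R)$ is the hypercohomology of the \v Cech--de
Rham complex $\bigoplus_IS_N\otimes\Omega^\bullet(\log D^I)$. This is the usual
logarithmic description of $H^m(U,\Log^N(g))\otimes\C$ (see
\cite[II, \S6]{Del70}). In this description, the residue at $1$
\[
  \res_1\colon H^{2g-1}(R)\longrightarrow S_N
\]
is induced by the Poincar\'e residue $f\xi\mapsto f(1,\dots,1)$ on the last term
$S_N\otimes\Omega^g(\log D^{[g]})$. This kills coboundaries, since each of their
terms lacks a pole along some $\{t_\mu=1\}$. The sign is that of
\cite[\S3.4]{BHYY20}. For $g=1$ there is also $\res_0\colon H^1(R)\to\C$, the
residue at $t=0$ of the coefficient of $\omega^0$.

\begin{definition}
The \emph{geometric polylogarithm class} is the class in $H^{2g-1}(R)$ with
$\res_1=1$ and, when $g=1$, with $\res_0=0$.
\end{definition}

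\begin{corollary}\label{cor: geometric}
There is exactly one such class, namely $[\xi]$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop: model} and \eqref{eq: Koszul}, $H^{2g-1}(R)$ is
$S_N\xi$ for $g>1$ and $\C\theta\oplus S_N\xi$ for $g=1$. The map $\res_1$ gives
the coefficient of $\xi$, and $\res_0$ gives that of $\theta$.
\end{proof}

\section{Absolute Polylogarithm}\label{sec: absolute}

In this section we show that the geometric class has at most one lift to
absolute Hodge cohomology, and we then exhibit a lift.

\subsection{The Absolute Polylogarithm Class}

\begin{definition}
The \emph{absolute Hodge cohomology} $H^m_\sA(U,\Log^N(g))$ is the $m$-th
cohomology of
\[
  \Cone\bigl(W_0R_\R\oplus(F^0\cap W_0)R\longrightarrow W_0R\bigr)[-1],
  \qquad (x,y)\mapsto x-y.
\]
We put $H^m_\sA(U,\Log(g)):=\varprojlim_NH^m_\sA(U,\Log^N(g))$.
\end{definition}

Thus a cocycle of degree $2g-1$ is a triple
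\begin{equation}\label{eq: cocycle}
\begin{gathered}
  (a,x,y)\in W_0R^{2g-2}\oplus W_0R^{2g-1}_\R\oplus(F^0\cap W_0)R^{2g-1},\\
  \bd a=x-y,\qquad \bd x=\bd y=0.
\end{gathered}
\end{equation}
Sending it to $[x]=[y]$ defines a map
\[
  \rho\colon H^{2g-1}_\sA(U,\Log(g))\longrightarrow\varprojlim_NH^{2g-1}(R_N).
\]

\begin{lemma}\label{lem: weight}
For $C=R$, $F^0R$ or $R_\R$, the inclusion $C\cap W_0R\hookrightarrow C$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
The case of $R_\R$ follows from that of $R$ by taking invariants under $c$. Let
$C=R$ or $F^0R$. Both $\delta$ and $\omega_\mu\theta_\mu$ lower $\wW$. Hence
$\Gr^{\wW}_nC$ is a direct sum of complexes $\Gr^W_lE_I^{\bullet,\bullet}[-p]$,
or of their columns $r=g$, with $l=n+p+2|k|+2g$. By \eqref{eq: dimension}, its
cohomology lies in degrees at most
\[
  p+g+(g-l)\le-n.
\]
So $H^m(\Gr^{\wW}_nC)=0$ for $n>-m$. Since $\wW$ is exhaustive, we obtain
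$H^m(C/\wW_{-m}C)=0$.

Now suppose that $x\in C^m$ and $\bd x\in W_0R$. Then $\bd x\in\wW_{-m-1}C$, so
the vanishing gives $x=x'+\bd z$ with $x'\in\wW_{-m}C$ and $z\in C$. As
$\bd x'=\bd x$, we have $x'\in W_0R$. Thus $C/(C\cap W_0R)$ is acyclic.
\end{proof}

\begin{proposition}\label{prop: unique}
The map $\rho$ is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: weight} we may omit $W_0$ from the cone, which is then
quasi-isomorphic to $\Cone(R_\R\to R/F^0R)[-1]$. This gives exact sequences
\[
  H^{2g-2}(R/F^0R)\longrightarrow H^{2g-1}_\sA(U,\Log^N(g))
  \longrightarrow H^{2g-1}(R_\R),
\]
compatible as $N$ varies. The right-hand group injects into $H^{2g-1}(R)$,
because $R=R_\R\oplus iR_\R$. The left-hand group is $H^{2g-2}(A/\C\theta)$ by
Proposition \ref{prop: model}. If $g>1$, then $2g-2\ge g$, and this group
vanishes by \eqref{eq: Koszul}. If $g=1$, it is $\C\omega^N$, and the transition
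maps are zero. For an element $(z_N)$ of $\ker\rho$, each $z_{N+1}$ comes from
the left-hand group, so in either case its image $z_N$ is zero.
\end{proof}

\begin{definition}
The \emph{absolute polylogarithm class} $\pol\in H^{2g-1}_\sA(U,\Log(g))$ is the
class whose image under $\rho$ is the geometric polylogarithm class for every
$N$.
\end{definition}

It is unique by Proposition \ref{prop: unique}. Its existence will follow from
the proof of Theorem \ref{thm: main}.

\subsection{Polylogarithm Functions in One Variable}\label{ss: one}

In this subsection $g=1$, so that $\theta=dt/t$ and $\xi=dt/(t-1)$. Forms have
coefficients in $\C[[\omega]]$, and analytic conditions are imposed on each
coefficient. We put $\Delta f:=(c(f)-f)/2$, an operator which commutes with
$\nabla$.

\begin{proposition}\label{prop: one}
The series
\[
  a(t,\omega):=\sum_{m\ge0}D_{m+1}(t)\,|t|^{-\omega}(i\omega)^m,
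\]
formed with the principal branches of the $\Li_k$, extends to a section of
$\sE^{0,0}_{\{1\}}[[\omega]]$ of weight $\le-1$ on all of $\PP^1$. It satisfies
$\nabla a=\Delta\xi$.
\end{proposition}

\begin{proof}
On $\C\setminus[1,\infty)$, consider the holomorphic function
\[
  P:=-\sum_{k\ge0}\Li_{k+1}(t)(-\omega)^k.
\]
We have $\nabla P=\xi$, since $d\Li_1=-\xi$ and $d\Li_{k+1}=\Li_k\theta$.
Multiplying out and using \eqref{eq: BWR}, we get
$|t|^\omega P=-\sum_mi^mL_{m+1}\,(i\omega)^m$. By \eqref{eq: c}, $c$ changes the
sign of $|t|^{-\omega}(i\omega)^m$. Therefore
\[
  \Delta P=\sum_{m\ge0}\Re(i^mL_{m+1})\,|t|^{-\omega}(i\omega)^m=a,
\]
and $\nabla a=\Delta\xi$. If $h$ is holomorphic on an open subset of $\PP^1$,
then $\Delta h$ is a logarithmic section of weight $\le-2$ there, again by
\eqref{eq: c}. Taking $h=P$ proves the assertion on $\C\setminus[1,\infty)$,
which contains $0$.

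On the half plane $\Re t>0$, the form $(t^\omega-1)\xi$ is holomorphic and so has
a holomorphic primitive. On the slit half plane, which is connected, it equals
$d\bigl(t^\omega P-\log(1-t)\bigr)$. Hence $P=t^{-\omega}\log(1-t)+h_1$, with
$h_1$ holomorphic on the whole half plane. As $c(t^{-\omega})=-t^{-\omega}$, we
obtain
\[
  a=-t^{-\omega}\log|1-t|+\Delta h_1.
\]
This extends $a$ smoothly across $(1,\infty)$, where $\nabla a=\Delta\xi$ holds
by continuity. It also shows that $a$ is logarithmic of weight $\le-1$ at $1$.

On $|t|>1$, put
\[
  h_\infty:=-\sum_{k\ge0}\Li_{k+1}(1/t)\,\omega^k,\qquad
  b:=\frac{|t|^{-2\omega}-1}{2\omega}
  =\sum_{k\ge0}\frac{(-2\log|t|)^{k+1}}{2\,(k+1)!}\,\omega^k.
\]
Then $\nabla h_\infty=\xi-\theta$ and
$\nabla b=-(|t|^{-2\omega}\ol\theta+\theta)/2=\Delta\theta$. So
$a-b-\Delta h_\infty$ is horizontal on $1<|t|<\infty$, and equals
$\lambda t^{-\omega}$ for some $\lambda\in\C[[\omega]]$. It is single-valued, so
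$(e^{-2\pi i\omega}-1)\lambda=0$, and $\lambda=0$ because $\C[[\omega]]$ is a
domain. Thus
\[
  a=b+\Delta h_\infty.
\]
Here $h_\infty$ is holomorphic at $\infty$, and the $k$-th term of $b$ has weight
$\le(k+1)-2k-2\le-1$. This proves the assertion at $\infty$.
\end{proof}

\subsection{The Polylogarithm Class for General $g$}

We return to arbitrary $g\ge1$. On the $\mu$-th factor of $X$, consider
\[
  \alpha_\mu:=a(t_\mu,\omega_\mu),\qquad
  \xi^c_\mu:=-|t_\mu|^{-2\omega_\mu}\frac{d\ol t_\mu}{\ol t_\mu-1}.
\]
The form $\xi^c_\mu$ is the conjugate of $\xi_\mu$ for the real structure of
$\Log(1)$ on that factor, and is written $\ol{\xi_\mu}$ in \cite{BHYY20}. The
external product of sections of $\Log(1)$ on the $g$ factors is a section of
$\Log(g)$, given in our notation by multiplication in $S$. We define
\begin{equation}\label{eq: triple}
\begin{gathered}
  \xi=\xi_1\wedge\dots\wedge\xi_g,\qquad \eta:=\frac{\xi+c(\xi)}2,\\
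  \alpha:=\sum_{\mu=1}^g(-1)^{\mu-1}\alpha_\mu\,
  \xi_1\wedge\dots\wedge\xi_{\mu-1}\wedge\xi^c_{\mu+1}\wedge\dots\wedge\xi^c_g,
\end{gathered}
\end{equation}
and regard these forms as cochains concentrated in the component $I=[g]$.

\begin{theorem}\label{thm: main}
For every $N$, the triple $(\alpha,\eta,\xi)$, reduced modulo
$(\omega_1,\dots,\omega_g)^{N+1}$, satisfies \eqref{eq: cocycle}. The resulting
class in $H^{2g-1}_\sA(U,\Log(g))$ is $\pol$.
\end{theorem}

\begin{proof}
For $0\le\mu\le g$, put
$\beta_\mu:=\xi_1\wedge\dots\wedge\xi_\mu\wedge\xi^c_{\mu+1}\wedge\dots\wedge\xi^c_g$.
Then $\beta_g=\xi$, and $\beta_0=c(\xi)$ by \eqref{eq: c}. On the component
$I=[g]$ we have $\bd=\nabla$. On external products, $\nabla$ obeys the Leibniz
rule with respect to the connections of the factors. The $\mu$-th connection
kills $\xi_\mu$ and $\xi^c_\mu$, and it sends $\alpha_\mu$ to
$(\xi^c_\mu-\xi_\mu)/2$ by Proposition \ref{prop: one}. Hence
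$\bd\xi=\bd\eta=0$ and
\[
  \bd\alpha=\frac12\sum_{\mu=1}^g(\beta_{\mu-1}-\beta_\mu)
  =\frac{c(\xi)-\xi}{2}=\eta-\xi.
\]

Each $\beta_\mu$, and each term of $\alpha$, is an external product of $g$
logarithmic forms of weight $\le-1$ on $\PP^1$. It is therefore logarithmic along
$D^{[g]}$, of weight $\le-g$. As $p=g-1$, the cochains $\alpha$, $\eta$, $\xi$
and their differentials lie in $\wW_{1-2g}R$. By \eqref{eq: W0}, all three belong
to $W_0R$. Moreover $\eta$ is fixed by $c$, and $\xi\in F^0R$. This proves
\eqref{eq: cocycle}.

The cocycles are compatible as $N$ varies, and $\rho$ sends their class to
$[\xi]$. By Corollary \ref{cor: geometric} and Proposition \ref{prop: unique},
this class is $\pol$.
\end{proof}

The classical formula at roots of unity \cite[Corollary 5.10]{BHYY20} follows.

\begin{corollary}
Let $g=1$, let $\zeta\ne1$ be a root of unity, and let
$i_\zeta\colon\Spec\C\to U$ be the corresponding point. Then
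\[
  i_\zeta^*\pol=\bigl((-1)^k\Li_{k+1}(\zeta)\bigr)_{k\ge0}
  \in\prod_{k\ge0}\C/(2\pi i)^{k+1}\R.
\]
\end{corollary}

\begin{proof}
The group $H^1_\sA(\Spec\C,i_\zeta^*\Log(1))$ is the quotient of $\C[[\omega]]$
by the part fixed by $c$. Since $|\zeta|=1$, that part is
$\prod_k(2\pi i)^{k+1}\R\,\omega^k$. The forms $\eta$ and $\xi$ restrict to zero,
so $i_\zeta^*\pol$ is the class of $a(\zeta)$. As $a=-P+(P+c(P))/2$, this is the
class of $-P(\zeta)$.
\end{proof}

\end{document}
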